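\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[tiny]{titlesec}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ddc}{dd^c}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{Rogozin's Inequality for Complex Polynomials and a Rearrangement Inequality for Plurisubharmonic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the extremal small ball problem for polynomials in independent complex random variables with bounded densities. For every degree and every number of variables, the concentration is largest when the lower order terms are deleted and the variables are uniformly distributed on centered discs. This follows from a rearrangement inequality in which circled plurisubharmonic functions take over the role of even convex functions. The proof rests on a coupling built from complex Monge--Amp\`ere measures. We also show that the corresponding statement over the reals fails already for quadratic forms.
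\end{abstract}

\section{Introduction}

Rogozin's inequality \cite{Rogozin} identifies the worst case in the small ball problem for linear forms. Among independent real random variables with prescribed bounds on their densities, the maximal density of the sum is largest when the summands are uniform on centered intervals. Combined with estimates for sections of the cube, this theorem and its extensions give sharp bounds for marginals of product measures, which are a standard tool in the study of random matrices. We refer to \cite{RV,LPP,JL,MMX} for these developments.

For polynomials of higher degree there are many anti-concentration estimates that hold up to constants. The extremal problem itself, which asks for the distributions and the lower order terms that make a polynomial most concentrated, has to our knowledge remained open. Our first main result solves it for complex variables.

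Given a non-constant polynomial $Q$ on $\CC^N$, we write $\widehat Q$ for its homogeneous part of highest degree. Densities on $\CC$ are taken with respect to area, and $|A|$ is the Lebesgue measure of a set $A$.

\begin{theorem}\label{thm:rogozin}
Let $X=(X_1,\dots,X_N)$ have independent complex coordinates, and suppose that $X_j$ has a density bounded by $M_j$. Let $U=(U_1,\dots,U_N)$ have independent coordinates, with $U_j$ uniform on the centered disc of area $1/M_j$. Then every non-constant polynomial $Q$ on $\CC^N$ satisfies
\begin{equation}\label{eq:rogozin}
\sup_{w\in\CC}\PP\big(|Q(X)-w|\le\varepsilon\big)\le \PP\big(|\widehat Q(U)|\le\varepsilon\big),\qquad \varepsilon>0 .
\end{equation}
More generally, for non-constant polynomials $Q_1,\dots,Q_k$ and $\varepsilon_1,\dots,\varepsilon_k>0$,
\begin{equation}\label{eq:rogozin2}
\PP\big(|Q_l(X)|\le\varepsilon_l\text{ for all }l\big)\le \PP\big(|\widehat Q_l(U)|\le\varepsilon_l\text{ for all }l\big).
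\end{equation}
\end{theorem}

Equality holds for $X=U$ and homogeneous polynomials, so the bounds are best possible for every choice of the leading parts and of the numbers $M_j$ and $\varepsilon_l$. For $N=1$, inequality \eqref{eq:rogozin} amounts to P\'olya's bound \cite{Polya} for the area enclosed by a lemniscate. For linear $Q$ it is the planar version of Rogozin's inequality \cite{JL}.

\begin{remark}\rm
The complex structure is essential. There is a quadratic form on $\RR^4$ whose small ball probabilities on the cube $[0,2]^4$ are asymptotically twice as large as on $[-1,1]^4$, see Proposition~\ref{prop:real}.
\end{remark}

Our second main result is the rearrangement inequality behind Theorem~\ref{thm:rogozin}. We call a function $u$ on $\CC^N$ \emph{circled} if $u(e^{i\theta}z)=u(z)$ for all real $\theta$. The symmetric decreasing rearrangement of a function $f$ is denoted by $f^*$, and $\Omega^*$ is the centered ball with the same measure as $\Omega$.

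\begin{theorem}\label{thm:main}
Let $u$ be a circled plurisubharmonic function on $\CC^N$ and let $\Phi\colon[-\infty,\infty)\to[0,\infty]$ be non-increasing. For all non-negative integrable functions $f_1,\dots,f_N$ on $\CC$,
\begin{equation}\label{eq:main}
\int_{\CC^N}\Phi(u(z))\prod_{j=1}^N f_j(z_j)\,dz\le\int_{\CC^N}\Phi(u(z))\prod_{j=1}^N f_j^*(z_j)\,dz .
\end{equation}
Equivalently, every balanced pseudoconvex domain $D\subseteq\CC^N$ and all measurable sets $\Omega_j\subseteq\CC$ of finite area satisfy
\begin{equation}\label{eq:sets}
|D\cap(\Omega_1\times\dots\times\Omega_N)|\le|D\cap(\Omega_1^*\times\dots\times\Omega_N^*)| .
\end{equation}
\end{theorem}

In probabilistic terms, rearranging the densities of independent complex variables makes every circled plurisubharmonic function of them stochastically smaller. Examples are the modulus of a homogeneous polynomial, the quasi-norms of $\ell_p^N$ for $0<p<1$, and, by Vesentini's theorem \cite{Vesentini}, the spectral radius of a matrix.

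The real counterpart of \eqref{eq:sets}, with a symmetric convex set in place of $D$, is classical \cite{Kanter,Rogers,BLL,Christ}. Its usual proof moves intervals at constant speed and applies the Brunn--Minkowski inequality. This is of no help here, since $D$ need not be convex and its slices parallel to $\RR^N$ need not be symmetric.

We argue differently. We construct a positive measure on pairs $(x,v)\in\CC^N\times\CC^N$ whose first marginal is at least Lebesgue measure on the left-hand set in \eqref{eq:sets}, and whose second marginal is at most Lebesgue measure on a slight enlargement of the right-hand set. For fixed $x$, and also for fixed $v$, the measure is compared with the Monge--Amp\`ere measure of a function of logarithmic growth. Both marginal bounds then come from the total mass of such measures. The domain $D$ enters through the conditions $v+\sigma x\in\sqrt{1+|\sigma|^2}\,D$, $\sigma\in\CC$, which treat $x$ and $v$ alike. The sets $\Omega_j$ enter through a decomposition of area into equilibrium measures.

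Theorem~\ref{thm:main} has the following consequence for random vectors.

\begin{theorem}\label{thm:vectors}
Let $u$ be a plurisubharmonic function on $(\CC^n)^N$ such that $u(Az_1,\dots,Az_N)=u(z_1,\dots,z_N)$ for every unitary map $A$ of $\CC^n$. Then \eqref{eq:main} holds, with integrals over $(\CC^n)^N$, for all non-negative integrable functions $f_1,\dots,f_N$ on $\CC^n$.
\end{theorem}

We do not study the cases of equality. We also leave open whether the discs in \eqref{eq:rogozin} can be replaced by arbitrary sets.

\begin{problem}\rm
In the setting of Theorem~\ref{thm:rogozin}, is $\PP(Q(X)\in\Omega)\le\PP(\widehat Q(U)\in\Omega^*)$ for every Borel set $\Omega\subseteq\CC$ of finite area?
\end{problem}

The answer is affirmative for linear $Q$ by \cite{JL}, and for $N=1$ by a theorem of Crane \cite{Crane}.

\subsection{Relation to other work}

Ju\v{s}kevi\v{c}ius--Lee \cite{JL} extended Rogozin's inequality to sums of random vectors, and Madiman--Melbourne--Xu \cite{MMX} extended it to linear maps with real scalar coefficients. Both papers first reduce to uniform distributions on sets and then apply the Rogers--Brascamp--Lieb--Luttinger inequality \cite{Rogers,BLL}. We use the same reduction, and Theorem~\ref{thm:main} replaces the second step.

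Dimension-free small ball estimates for polynomials under log-concave measures are due to Carbery--Wright \cite{CW} and Nazarov--Sodin--Volberg \cite{NSV}. For product measures, see Glazer--Mikulincer \cite{GM}, Abakumov--Friedland--Yomdin \cite{AFY}, and the references there. These papers treat real variables and bound the small ball probability in terms of some norm of the polynomial.

The analogy between even convex functions and circled plurisubharmonic functions is familiar from Berndtsson's complex Pr\'ekopa theorem \cite{Berndtsson}. Berman--Berndtsson \cite{BB} used it to study the Schwarz symmetrization of such functions. In their work the plurisubharmonic function is rearranged, whereas here it stays fixed and the densities are rearranged.

Saroglou--Wannerer \cite{SW} proved a complex version of Busemann's random simplex inequality. Their inequality, apart from its equality cases, is the instance $N=n$, $u=\log|\det|$ of Theorem~\ref{thm:vectors}. They symmetrize with respect to complex hyperplanes and use that the determinant is linear along the fibers. We borrow this symmetrization in Section~\ref{sec:vectors}.

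Two of our tools are variants of known results. The decomposition in Section~\ref{sec:area} is a planar form of the Buyarov--Rakhmanov formula \cite{BR}, closely related to the Laplacian growth studied by Hedenmalm--Makarov \cite{HM}. Lemma~\ref{lem:product} is an averaged form of the Bedford--Ma'u formula \cite{BM} for the Monge--Amp\`ere measure of a maximum, and its proof uses an identity of the kind found by B\l ocki \cite{Blocki}. We prove the versions that we need.

\section{Preliminaries}

We abbreviate plurisubharmonic to psh and write $t^+=\max(t,0)$. We normalize $d^c=\frac{i}{4\pi}(\bar\partial-\partial)$, so that $\ddc=\frac{i}{2\pi}\partial\bar\partial$ and $\ddc\log|z|^2=\delta_0$ on $\CC$. Put
$$\beta_j=\ddc|z_j|^2,\qquad \beta_I=\bigwedge_{i\in I}\beta_i\quad\text{for } I\subseteq\{1,\dots,N\}.$$
Then $\lambda=\beta_1\wedge\dots\wedge\beta_N$ is $\pi^{-N}$ times Lebesgue measure. In one variable we write $\beta=\ddc|z|^2$.

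\subsection{Balanced domains}\label{sec:balanced}

If $u$ is circled and psh on $\CC^N$, then $t\mapsto u(e^tz)$ is convex and non-decreasing, or identically $-\infty$. A non-empty sublevel set $D=\{u<c\}$ is therefore a balanced pseudoconvex domain. For any balanced pseudoconvex domain $D$, the square $\gamma$ of the Minkowski functional satisfies
$$\gamma(\zeta z)=|\zeta|^2\gamma(z)\quad(\zeta\in\CC),\qquad D=\{\gamma<1\},\qquad \log\gamma\text{ is psh},$$
see \cite[Section 2.2]{JP}. We call such a function $\gamma$ a \emph{gauge} if it is moreover continuous and positive away from the origin. The maximum of finitely many gauges is again a gauge.

\begin{lemma}\label{lem:gauge}
Let $h$ be a continuous circled psh function on $\CC^N$ with $h(0)<0$ and $h(z)\to\infty$ as $|z|\to\infty$. Then there is a gauge $\gamma$ with $\{h<0\}=\{\gamma<1\}$ and $\{h=0\}=\{\gamma=1\}$.
\end{lemma}
\begin{proof}
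By convexity in $\log|z|$, the function $h$ has exactly one zero on each ray from the origin, and it changes sign there. This zero depends continuously on the ray. Hence the squared Minkowski functional of $\{h<0\}$ has the required properties.
\end{proof}

\subsection{Monge--Amp\`ere currents}

We use the Bedford--Taylor product $\ddc u_1\wedge\dots\wedge\ddc u_m$ of locally bounded psh functions, see \cite{BT82,Klimek,GZ}. It is a closed positive current that is symmetric and multilinear in the $u_i$, and it is weakly continuous under locally uniform convergence. By the Chern--Levine--Nirenberg inequality, its mass on a compact set is bounded in terms of the suprema of the $|u_i|$ on a neighborhood. It is local for the plurifine topology \cite[Section 4]{BT87}, in which the sets $\{u>w\}$ with $u,w$ psh are open.

If $u$ is psh and locally bounded on $\CC^N$, then by \cite[Section 5.6]{Klimek}
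\begin{equation}\label{eq:mass}
u\le\log^+|z|^2+O(1)\quad\Longrightarrow\quad\int_{\CC^N}(\ddc u)^N\le1 .
\end{equation}
If $\gamma$ is a gauge, then $\log^+\gamma$ is twice the pluricomplex Green function of $\{\gamma\le1\}$. Consequently
\begin{equation}\label{eq:mass-gauge}
\int_{\{\gamma\le1\}}(\ddc\log^+\gamma)^N=1 .
\end{equation}

Let $w$ be continuous and psh, and for $i\in I$ let $G_i$ be a locally bounded subharmonic function of $z_i$. Then
\begin{equation}\label{eq:slice}
\bigwedge_{i\in I}\ddc G_i\wedge(\ddc w)^{N-|I|}=\int\big(\ddc w(z_I,\cdot)\big)^{N-|I|}\prod_{i\in I}\ddc G_i(dz_i),
\end{equation}
where the integrand is a measure on the slice on which $z_I=(z_i)_{i\in I}$ is fixed. This is clear for smooth $w$, and it follows in general by mollification.

The next lemma is a mixed version of a well-known inequality of Demailly.

\begin{lemma}\label{lem:contact}
Let $u_i\le w_i$, $1\le i\le N$, be locally bounded psh functions on an open subset of $\CC^N$, and let $A$ be a Borel set on which $u_i=w_i$ for all $i$. Then
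$$\one_A\,\ddc u_1\wedge\dots\wedge\ddc u_N\le\one_A\,\ddc w_1\wedge\dots\wedge\ddc w_N .$$
\end{lemma}
\begin{proof}
It suffices to replace one factor at a time. Let $T$ be the product of the other factors. The plurifine open set $\{u_1+\varepsilon>w_1\}$ contains $A$, so
$$\ddc\max(u_1+\varepsilon,w_1)\wedge T\ge\one_A\,\ddc u_1\wedge T.$$
As $\varepsilon\to0$, the left-hand side converges weakly to $\ddc w_1\wedge T$.
\end{proof}

\section{Decomposition of area into equilibrium measures}\label{sec:area}

The centered disc of radius $r$ is the union of the circles $\{|z|^2=s\}$, $0<s<r^2$, and its area measure is the integral of the equilibrium measures of these circles. An arbitrary planar set has a similar structure.

\begin{proposition}\label{prop:area}
Let $\Omega\subseteq\CC$ be a bounded Borel set of area $\pi r^2>0$. There are a Borel function $\tau\colon\CC\to[0,r^2]$ and non-negative subharmonic functions $G_s$, $0<s<r^2$, with Riesz measures $\omega_s=\ddc G_s$, such that:
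\begin{enumerate}[(a)]
\item $G_s\le\log^+|z|^2+O(1)$, and $G_s=0$ on $\{\tau<s\}$;
\item for almost every $s$, the measure $\omega_s$ is carried by $\{\tau=s\}\cap\{G_s=0\}$;
\item $\int_0^{r^2}\omega_s\,ds=\one_\Omega\,\beta$.
\end{enumerate}
\end{proposition}

For real $s\notin(0,r^2)$ we put $G_s=0$ and $\omega_s=0$. Properties (a) and (b) remain valid.

\begin{proof}
The potential $V(z)=\int_\Omega\log|z-y|^2\,\beta(dy)$ is continuous. It satisfies $\ddc V=\one_\Omega\beta$, and $V=r^2\log|z|^2+O(1)$ near infinity. For $0<s<r^2$ put
$$V_s=\sup\{h\text{ subharmonic on }\CC:\ h\le V,\ h\le s\log^+|z|^2+O(1)\}.$$
By the maximum principle, every competitor is bounded by $s\log^+|z|^2+\max_{|y|\le1}V(y)$. Hence $V_s$ is itself a competitor. Also $V_s\ge\min V$, and $V_s(z)$ is non-decreasing and concave in $s$. The contact sets $K_s=\{V_s=V\}$ are compact and increase with $s$. By Poisson modification, $V_s$ is harmonic off $K_s$.

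We claim that
\begin{equation}\label{eq:droplet}
\ddc V_s=\one_{K_s\cap\Omega}\,\beta,\qquad \int_\CC\ddc V_s=s .
\end{equation}
Lemma~\ref{lem:contact} gives $\ddc V_s\le\one_{K_s}\ddc V$. Thus $V_s$ has bounded Laplacian, so it is continuous and $V-V_s\in W^{2,2}_{\rm loc}$. The second derivatives of $V-V_s$ vanish almost everywhere on its zero set, which proves the first identity. The total mass $s'$ is at most $s$, and $V_s=s'\log|z|^2+O(1)$ near infinity. Suppose that $s'<s$, and choose $L$ with $K_s\subseteq\{|z|<L\}$. Then $V_s+\varepsilon\log^+(|z|^2/L^2)$ is a competitor for small $\varepsilon>0$, which is impossible. This proves \eqref{eq:droplet}.

Let $\tau(z)=\inf\{s:z\in K_s\}$, with $\tau(z)=r^2$ if there is no such $s$. Let $G_s$ be the left derivative of $V_s$ with respect to $s$. By \eqref{eq:droplet}, each quotient $(V_s-V_{s-\varepsilon})/\varepsilon$ is non-negative, subharmonic, harmonic off $K_s$, and equal to $\log^+|z|^2+O(1)$. It vanishes on $K_{s-\varepsilon}$. By concavity, these quotients decrease to $G_s$ as $\varepsilon\downarrow0$. Therefore $G_s$ is non-negative and subharmonic, $\omega_s$ is supported in $K_s$, and (a) holds.

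For $0<a<b<r^2$ we have $V_b-V_a=\int_a^bG_s\,ds$, and hence
$$\int_a^b\omega_s\,ds=\one_{(K_b\setminus K_a)\cap\Omega}\,\beta .$$
This measure has mass $b-a$, so letting $a\to0$ and $b\to r^2$ yields (c). It is carried by $\{a\le\tau\le b\}$. Using all rational $a$ and $b$, we see that $\omega_s$ is carried by $\{\tau=s\}$ for almost every $s$.

Finally, let $\widetilde G_s\le G_s$ be the right derivative of $V_s$ with respect to $s$. It vanishes on $K_s$ and is an increasing limit of subharmonic functions. For each $z$, the two derivatives agree for all but countably many $s$. By Fubini's theorem, for almost every $s$ they agree almost everywhere in $\CC$. By the Brelot--Cartan theorem \cite[Section 3.4]{Ransford}, they then agree outside a polar set. Since $G_s$ is locally bounded, $\omega_s$ does not charge polar sets. Thus $G_s=0$ holds $\omega_s$-almost everywhere, and (b) is proved.
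\end{proof}

\section{The exchange inequality}\label{sec:exchange}

For a continuous psh function $w\ge0$ on $\CC^N$ we introduce the current of mixed degree
$$S(w)=\one_{\{w=0\}}\sum_{m=0}^N(\ddc w)^m .$$
When such a current is integrated, only its component of bidegree $(N,N)$ is retained.

\subsection{A product formula}

By a \emph{random level} we mean a real random variable $\eta$ with a continuous, compactly supported density $\rho$. We put $R(t)=\PP(\eta\ge t)$. A continuous psh function $\varphi\colon\CC^N\to[-\infty,\infty)$ is \emph{admissible} for $\eta$ if it is smooth on $\{\varphi>t_0\}$ for some $t_0<\min\operatorname{supp}\rho$. In this case
$$\Sigma(\varphi,\eta)=R(\varphi)+\rho(\varphi)\,d\varphi\wedge d^c\varphi\wedge\sum_{k=0}^{N-1}(\ddc\varphi)^k$$
is a form with continuous coefficients.

\begin{lemma}\label{lem:product}
Let $w\ge0$ be continuous and psh. Let $\eta_1,\dots,\eta_k$ be independent random levels, and let $\varphi_l$ be admissible for $\eta_l$. Then
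$$\EE\,S\big(\max(w,\varphi_1-\eta_1,\dots,\varphi_k-\eta_k)\big)=S(w)\wedge\Sigma(\varphi_1,\eta_1)\wedge\dots\wedge\Sigma(\varphi_k,\eta_k).$$
\end{lemma}
\begin{proof}
By induction we may take $k=1$, and we drop the index. We may also assume that $\varphi$ is smooth on $\CC^N$. Indeed, neither side changes if we compose $\varphi$ with a smooth convex non-decreasing function that is constant near $(-\infty,t_0]$ and is the identity near $[\min\operatorname{supp}\rho,\infty)$. Put
$$w_\eta=\max(w,\varphi-\eta),\qquad A=\ddc\varphi,\qquad B=\ddc w,\qquad W=\ddc w_\eta .$$

Let $T$ be any product of the currents $A$, $B$, $W$. The current $(W-A)\wedge T$ vanishes on the open set $\{\varphi-w>\eta\}$, and the function $w_\eta-w$ vanishes outside this set. Their product is therefore zero. Applying $\ddc$ to it gives $(W-B)\wedge(W-A)\wedge T=0$. For $m\ge1$ it follows that
$$W^m=B^m+(W-B)\wedge T_m,\qquad T_m=\sum_{j=0}^{m-1}A^j\wedge B^{m-1-j}.$$
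We have $\{w_\eta=0\}=\{w=0,\ \varphi\le\eta\}$, and $W=A$ near $\{w=0,\ \varphi>\eta\}$. Hence
$$\one_{\{w_\eta=0\}}W^m=\one_{\{w=0\}}\Big(\one_{\{\varphi\le\eta\}}B^m+(W-B)\wedge T_m-\one_{\{\varphi>\eta\}}(A-B)\wedge T_m\Big).$$
The function $H(t)=\EE(t-\eta)^+$ satisfies $H'=1-R$ and $H''=\rho$, and $\EE w_\eta=w+H(\varphi-w)$. Taking expectations, we obtain
\begin{equation}\label{eq:prod1}
\EE\,\one_{\{w_\eta=0\}}W^m=\one_{\{w=0\}}\Big(R(\varphi)B^m+\big(\ddc H(\varphi-w)-H'(\varphi)(A-B)\big)\wedge T_m\Big).
\end{equation}

We claim that
\begin{equation}\label{eq:prod2}
\one_{\{w=0\}}\big(\ddc H(\varphi-w)-\ddc H(\varphi)+H'(\varphi)B\big)\wedge T_m=0 .
\end{equation}
Let $\nu$ be the measure obtained by wedging the left-hand side with a product $\alpha$ of $N-m$ constant positive $(1,1)$-forms. Fix $\varepsilon>0$ and a point $z_0$ with $w(z_0)=0$. The function
$$e=H(\varphi-w)-H(\varphi)+H'(\varphi(z_0))\,w$$
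is a difference $e_1-e_2$ of continuous psh functions. Near $z_0$ we have $|H'(\varphi)-H'(\varphi(z_0))|\le\varepsilon$ and, by the mean value theorem, $|e|\le\varepsilon w$. Apply Lemma~\ref{lem:contact} on $\{w=0\}$ to the inequalities $e_1\le e_2+\varepsilon w$ and $e_2\le e_1+\varepsilon w$. It shows that $|\nu|\le2\varepsilon\,B\wedge T_m\wedge\alpha$ near $z_0$. As $z_0$ and $\varepsilon$ are arbitrary, $\nu=0$, and \eqref{eq:prod2} follows.

Since $\ddc H(\varphi)=H'(\varphi)A+\rho(\varphi)\,d\varphi\wedge d^c\varphi$, equations \eqref{eq:prod1} and \eqref{eq:prod2} give
$$\EE\,\one_{\{w_\eta=0\}}W^m=\one_{\{w=0\}}\big(R(\varphi)B^m+\rho(\varphi)\,d\varphi\wedge d^c\varphi\wedge T_m\big).$$
This is the component of bidegree $(m,m)$ of the asserted identity. The component of bidegree $(0,0)$ is immediate.
\end{proof}

\subsection{Doubling a balanced domain}\label{sec:double}

Let $g$ be a continuous psh function on $\CC^N$ that is smooth and positive away from the origin and satisfies $g(\zeta z)=|\zeta|^2g(z)$. Put $D=\{g<1\}$. Given $0<\delta<1$ and $c\ge1$, define
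$$\varphi_\sigma(x,v)=g(v+\sigma x)-|\sigma|^2-c,\qquad \sigma\in\CC,\ |\sigma|\ge\delta .$$
We describe the set where all the $\varphi_\sigma$ are non-positive in two ways, by means of the functions
\begin{align*}
a_x(v)&=\sup_{|\sigma|\ge\delta}\varphi_\sigma(x,v), && x\in D,\\
b_v(x)&=\sup_{|\sigma|\ge\delta}|\sigma|^{-2}\varphi_\sigma(x,v)=\max_{|\zeta|\le1/\delta}\big(g(x+\zeta v)-c|\zeta|^2\big)-1, && x\in\CC^N .
\end{align*}
As $|\sigma|\to\infty$, we have $\varphi_\sigma\to-\infty$ locally uniformly on $D\times\CC^N$. Thus both functions are jointly continuous in $(x,v)$. Each $a_x$ and each $b_v$ is psh and circled, and tends to $\infty$ at infinity.

\begin{lemma}\label{lem:fibers}
\begin{enumerate}[(a)]
\item For $x\in D$ there is a gauge $\gamma_x$ with $\{a_x\le0\}=\{\gamma_x\le1\}$ and $a_x^+\ge\log^+\gamma_x$.
\item If $g(v)<c+\delta^2$, there is a gauge $\gamma'_v$ with $\{b_v\le0\}=\{\gamma'_v\le1\}$ and $b_v^+\le(\gamma'_v-1)^+$.
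\item If $g(v)>c+\delta^2$, then $b_v>0$ everywhere.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $a_x(0)<0$ and $b_v(0)=\delta^{-2}(g(v)-c)^+-1$. A circled psh function attains its minimum at the origin, so (c) follows. The gauges in (a) and (b) are provided by Lemma~\ref{lem:gauge}. For $t\ge1$, the substitutions $\sigma\mapsto t\sigma$ and $\zeta\mapsto t\zeta$ show that
$$a_x(tv)+c\ge t^2\big(a_x(v)+c\big),\qquad b_v(tx)+1\le t^2\big(b_v(x)+1\big).$$
Apply these inequalities at the points where $a_x$, respectively $b_v$, vanishes. We obtain $a_x\ge c(\gamma_x-1)\ge\log\gamma_x$ on $\{\gamma_x\ge1\}$, and $b_v\le\gamma'_v-1$ on $\{\gamma'_v\ge1\}$.
\end{proof}

The following proposition allows us to interchange the roles of $x$ and $v$. It is the central step of the paper.

\begin{proposition}\label{prop:exchange}
Fix $g$ and $\delta$. For all but countably many $c\ge1$, every $I\subseteq\{1,\dots,N\}$ and every Borel function $\kappa\ge0$ on $D\times\CC^N$ satisfy
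\begin{equation}\label{eq:exchange}
\int_D\lambda(dx)\int_{\CC^N}\kappa(x,\cdot)\,\beta_I\wedge S(a_x^+)\le\int_{\CC^N}\lambda(dv)\int_D\kappa(\cdot,v)\,\beta_I\wedge S(b_v^+).
\end{equation}
\end{proposition}
\begin{proof}
Put $m=N-|I|$. Both sides of \eqref{eq:exchange} define Radon measures on $D\times\CC^N$, so we may assume that $\kappa$ is continuous and compactly supported. Neither the function $a_x(v)+c$ nor the $\sigma$-finite measure $\lambda(dx)\,\big(\beta_I\wedge(\ddc a_x)^m\big)(dv)$ depends on $c$. After excluding countably many values of $c$, we may therefore assume that
\begin{equation}\label{eq:generic}
\beta_I\wedge(\ddc a_x)^m\text{ does not charge }\{a_x=0\}\text{ for almost every }x\in D .
\end{equation}

Choose a dense sequence $\sigma_1,\sigma_2,\dots$ in $\{|\sigma|\ge\delta\}$. For each $k$, let $\eta_1,\dots,\eta_k$ be independent random levels with a common density $\rho$ supported in $(0,1/k)$. Put
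$$a^k_x(v)=\max_{l\le k}\big(\varphi_{\sigma_l}(x,v)-\eta_l\big),\qquad b^k_v(x)=\max_{l\le k}|\sigma_l|^{-2}\big(\varphi_{\sigma_l}(x,v)-\eta_l\big).$$
As $k\to\infty$, these functions converge to $a_x(v)$ and $b_v(x)$. The convergence is locally uniform on $D\times\CC^N$ and on $\CC^N\times\CC^N$, respectively, and it is uniform in the $\eta_l$.

We compute the expectations of $S((a_x^k)^+)$ and $S((b_v^k)^+)$ by Lemma~\ref{lem:product} with $w=0$. The functions involved are admissible, because $\varphi_\sigma$ is smooth wherever $\varphi_\sigma>-c$. In the variable $v$, the factor belonging to $\sigma=\sigma_l$ is
\begin{equation}\label{eq:factor}
R(\varphi_\sigma)+\rho(\varphi_\sigma)\Big(dg\wedge d^cg\wedge\sum_{j=0}^{N-1}(\ddc g)^j\Big)(v+\sigma x),
\end{equation}
where the coefficients of the form in parentheses are evaluated at $v+\sigma x$. In the variable $x$ we use the function $\psi=|\sigma|^{-2}\varphi_\sigma$ and the level $|\sigma|^{-2}\eta_l$. The density of this level, evaluated at $\psi$, is $|\sigma|^2\rho(\varphi_\sigma)$. By the chain rule,
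$$d\psi\wedge d^c\psi=|\sigma|^{-2}(dg\wedge d^cg)(v+\sigma x),\qquad \ddc\psi=(\ddc g)(v+\sigma x).$$
The powers of $|\sigma|$ cancel. So the factor is again \eqref{eq:factor}, with $dx_j$ and $d\bar x_j$ in place of $dv_j$ and $d\bar v_j$. Consequently there is a single continuous function $\Xi_k(x,v)$ such that the components of top degree are
$$\EE\,\beta_I\wedge S\big((a_x^k)^+\big)=\Xi_k(x,v)\,\lambda(dv),\qquad \EE\,\beta_I\wedge S\big((b_v^k)^+\big)=\Xi_k(x,v)\,\lambda(dx).$$
By Fubini's theorem,
\begin{equation}\label{eq:exchange-k}
\EE\int\lambda(dx)\int\kappa\,\beta_I\wedge S\big((a_x^k)^+\big)=\EE\int\lambda(dv)\int\kappa\,\beta_I\wedge S\big((b_v^k)^+\big).
\end{equation}

It remains to let $k\to\infty$. The inner integrals in \eqref{eq:exchange-k} are uniformly bounded by the Chern--Levine--Nirenberg inequality. Every continuous psh function $h$ satisfies
$$\one_{\{h\le0\}}(\ddc h^+)^m=(\ddc h^+)^m-\one_{\{h>0\}}(\ddc h)^m .$$
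Take $h=a_x^k$ and wedge with $\beta_I$. The first term on the right converges weakly to the corresponding term for $a_x$. By \eqref{eq:generic}, so does the second, for almost every $x$. Hence the left-hand side of \eqref{eq:exchange-k} converges to the left-hand side of \eqref{eq:exchange}.

For the other side, let $\chi\colon[0,\infty)\to[0,1]$ be continuous with $\chi(0)=1$. Then
$$\int\kappa\,\beta_I\wedge S\big((b_v^k)^+\big)\le\int\kappa\,\chi\big((b_v^k)^+\big)\,\beta_I\wedge\big(\ddc(b_v^k)^+\big)^m,$$
and the right-hand side tends to $\int\kappa\,\chi(b_v^+)\,\beta_I\wedge(\ddc b_v^+)^m$. Let $\chi$ decrease to $\one_{\{0\}}$ and use Fatou's lemma. It follows that the limit of the right-hand side of \eqref{eq:exchange-k} is at most the right-hand side of \eqref{eq:exchange}.
\end{proof}

\section{The rearrangement inequality}

Let $g$, $D$, $\delta$ and $c$ be as in Section~\ref{sec:double}. Let $\Omega_1,\dots,\Omega_N$ be bounded Borel sets of areas $\pi r_j^2>0$, and put
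$$P=D\cap(\Omega_1\times\dots\times\Omega_N).$$
Proposition~\ref{prop:area} associates with $\Omega_j$ functions $\tau_j$ and $G_{j,s}$ and measures $\omega_{j,s}$. Let $\eta_1,\dots,\eta_N$ be independent random levels with a common density $\rho$ supported in $(0,\delta)$, and let $R(t)=\PP(\eta_1\ge t)$. For $I\subseteq\{1,\dots,N\}$ define
$$\kappa_I(x,v)=\one_P(x)\prod_{i\in I}\rho(t_i)\prod_{j\notin I}R(t_j),\qquad t_j=|v_j|^2-r_j^2+\tau_j(x_j).$$
The next two lemmas estimate the two marginals of the coupling.

\begin{lemma}\label{lem:vertical}
For every $x\in P$,
$$\sum_I\int\kappa_I(x,\cdot)\,\beta_I\wedge S(a_x^+)\ge1 .$$
\end{lemma}
\begin{proof}
Put $q_j=r_j^2-\tau_j(x_j)\ge0$. The random level $\log(q_j+\eta_j)$ has density $t\mapsto e^t\rho(e^t-q_j)$. For $v_j\ne0$, the function $\varphi=\log|v_j|^2$ satisfies $d\varphi\wedge d^c\varphi=|v_j|^{-2}\beta_j$ and $\ddc\varphi=0$. Therefore
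$$\Sigma\big(\log|v_j|^2,\log(q_j+\eta_j)\big)=R(t_j)+\rho(t_j)\beta_j .$$
By Lemma~\ref{lem:product}, the sum in question equals $\EE\int_{\{h=0\}}(\ddc h)^N$, where
$$h(v)=\max\Big(a_x^+(v),\ \max_j\log\frac{|v_j|^2}{q_j+\eta_j}\Big).$$
The function $\gamma(v)=\max\big(\gamma_x(v),\max_j|v_j|^2/(q_j+\eta_j)\big)$ is a gauge. By Lemma~\ref{lem:fibers}(a), we have $h\ge\log^+\gamma$ and $\{h=0\}=\{\gamma\le1\}$. Now Lemma~\ref{lem:contact} and \eqref{eq:mass-gauge} give $\int_{\{h=0\}}(\ddc h)^N\ge1$.
\end{proof}

\begin{lemma}\label{lem:horizontal}
If $g(v)\ne c+\delta^2$, then
$$\sum_I\int\kappa_I(\cdot,v)\,\beta_I\wedge S(b_v^+)\le1 .$$
Moreover, the sum vanishes unless $g(v)<c+\delta^2$ and $|v_j|^2<r_j^2+\delta$ for all $j$.
\end{lemma}
\begin{proof}
Both $\rho$ and $R$ vanish on $[\delta,\infty)$, and $\tau_j\ge0$. Together with Lemma~\ref{lem:fibers}(c), this proves the second assertion. So let $g(v)<c+\delta^2$, and put $h_0=\log^+\gamma'_v$. By Lemma~\ref{lem:fibers}(b), the functions $b_v^+$ and $h_0$ have the same zero set, and $b_v^+\le(1+\varepsilon)h_0$ on its neighborhood $\{\gamma_v'<1+\varepsilon\}$. Applying Lemma~\ref{lem:contact} and letting $\varepsilon\to0$, we see that it suffices to bound the sum with $S(h_0)$ in place of $S(b_v^+)$.

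Consider the independent random variables $s_j=r_j^2-|v_j|^2+\eta_j$. By the definition of $R$, and by Proposition~\ref{prop:area}(b) and (c),
$$R(t_j)=\PP\big(\tau_j(x_j)<s_j\big),\qquad \rho(t_i)\,\one_{\Omega_i}(x_i)\,\beta(dx_i)=\EE\,\omega_{i,s_i}(dx_i).$$
Put $h_j(x)=G_{j,s_j}(x_j)$. Let $A_I$ be the set of all $x$ such that
$$h_0(x)=h_1(x)=\dots=h_N(x)=0,\quad \tau_i(x_i)=s_i\ \ (i\in I),\quad \tau_j(x_j)<s_j\ \ (j\notin I).$$
We estimate $\one_P(x)$ by $\prod_{i\in I}\one_{\Omega_i}(x_i)$ and apply \eqref{eq:slice} twice, first to the functions $|x_i|^2$ and then to the functions $h_i$. This gives
\begin{align*}
\int\kappa_I(\cdot,v)\,\beta_I\wedge S(h_0)
&\le\EE\int\one_{\{h_0=0\}}\prod_{j\notin I}\one_{\{\tau_j(x_j)<s_j\}}\bigwedge_{i\in I}\ddc h_i\wedge(\ddc h_0)^{N-|I|}\\
&=\EE\int_{A_I}\bigwedge_{i\in I}\ddc h_i\wedge(\ddc h_0)^{N-|I|}.
\end{align*}
In the last step we used Proposition~\ref{prop:area}(a) for $j\notin I$ and Proposition~\ref{prop:area}(b) for $i\in I$. The latter applies almost surely, because $s_i$ has a density.

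The function $h=\max(h_0,h_1,\dots,h_N)$ dominates every $h_j$ and agrees with it on $A_I$. By Lemma~\ref{lem:contact}, the last integral is at most $\int_{A_I}(\ddc h)^N$. The sets $A_I$ are pairwise disjoint, and $0\le h\le\log^+|x|^2+O(1)$. Summation over $I$ and \eqref{eq:mass} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first prove \eqref{eq:sets} for $g$, $D$ and $\Omega_j$ as above. Choose $c\in[1,1+\delta]$ such that Proposition~\ref{prop:exchange} applies. The set $\{g=c+\delta^2\}$ has measure zero. Lemma~\ref{lem:vertical}, Proposition~\ref{prop:exchange} and Lemma~\ref{lem:horizontal} therefore yield
\begin{align*}
\lambda(P)&\le\sum_I\int\lambda(dx)\int\kappa_I(x,\cdot)\,\beta_I\wedge S(a_x^+)\\
&\le\sum_I\int\lambda(dv)\int\kappa_I(\cdot,v)\,\beta_I\wedge S(b_v^+)\\
&\le\lambda\big(\{v:\ g(v)\le1+2\delta,\ |v_j|^2\le r_j^2+\delta\text{ for all }j\}\big).
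\end{align*}
Letting $\delta\to0$ gives \eqref{eq:sets}.

Next let $D$ be any balanced pseudoconvex domain, with squared Minkowski functional $\gamma$. Let $\chi_\varepsilon$ be a smooth, compactly supported approximate identity on the space of complex $N\times N$ matrices, concentrating at the unit matrix. Put
$$g_\varepsilon(z)=\varepsilon|z|^2+\int\gamma(Az)\,\chi_\varepsilon(A)\,dA .$$
Since $A\mapsto Az$ is a submersion for $z\ne0$, the function $g_\varepsilon$ is smooth away from the origin. It also has the other properties required in Section~\ref{sec:double}. We have $g_\varepsilon\to\gamma$ in $L^1_{\rm loc}$, and $\{\gamma=1\}$ is a null set by homogeneity. Along a subsequence, $\one_{\{g_\varepsilon<1\}}$ thus converges to $\one_D$ almost everywhere. This proves \eqref{eq:sets} for bounded sets $\Omega_j$. Exhaustion extends it to all sets of finite area.

Finally, by the layer cake representation it suffices to prove \eqref{eq:main} when the $f_j$ are indicator functions and $\Phi$ is the indicator function of $[-\infty,t)$ or of $[-\infty,t]$. The first case is \eqref{eq:sets} for $D=\{u<t\}$, and the second follows from it by dominated convergence. Conversely, \eqref{eq:sets} is the case $u=\gamma$, $\Phi=\one_{[-\infty,1)}$ of \eqref{eq:main}.
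\end{proof}

\section{Rogozin's inequality for polynomials}

For a random vector $X$ whose coordinates are independent with densities $f_j$, we write $X^*$ for a random vector whose coordinates are independent with densities $f_j^*$.

\begin{proposition}\label{prop:poly}
For non-constant polynomials $Q_1,\dots,Q_k$ on $\CC^N$ and $\varepsilon_1,\dots,\varepsilon_k>0$,
$$\PP\big(|Q_l(X)|\le\varepsilon_l\text{ for all }l\big)\le\PP\big(|\widehat Q_l(X^*)|\le\varepsilon_l\text{ for all }l\big).$$
\end{proposition}
\begin{proof}
Let $\widetilde Q_l(z_0,z)=z_0^{\deg Q_l}Q_l(z/z_0)$ be the homogenization of $Q_l$. Then $\widetilde Q_l(1,z)=Q_l(z)$ and $\widetilde Q_l(0,z)=\widehat Q_l(z)$. The function
$$u=\max_l\,|\widetilde Q_l|/\varepsilon_l$$
is continuous, circled and psh on $\CC^{N+1}$. Let $Z$ be uniform on the unit disc and independent of $X$ and $X^*$. For $t>0$, the rearrangement of the density of $1+tZ$ is the density of $tZ$. Hence Theorem~\ref{thm:main} gives, for every $s>1$,
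$$\PP\big(u(1+tZ,X)<s\big)\le\PP\big(u(tZ,X^*)<s\big).$$
Letting $t\to0$ and using Fatou's lemma on both sides, we obtain $\PP(u(1,X)<s)\le\PP(u(0,X^*)\le s)$. Now let $s$ decrease to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rogozin}]
Fix the densities of all coordinates except the $j$th. The left-hand side of \eqref{eq:rogozin2} then has the form $\int Kf_j$ with $0\le K\le1$. Let $t\ge0$ be the smallest number with $|\{K>t\}|\le1/M_j$. Given $\theta>0$, choose a set $E$ of area $1/M_j$ with $\{K>t\}\subseteq E\subseteq\{K>t-\theta\}$. Then
$$\int Kf_j\le t+M_j\int(K-t)^+\le M_j\int_EK+\theta .$$
We apply this to each coordinate in turn. It follows that we need only prove \eqref{eq:rogozin2} when every $X_j$ is uniform on a set of area $1/M_j$. In that case $X^*$ has the same distribution as $U$, and Proposition~\ref{prop:poly} applies. Inequality \eqref{eq:rogozin} follows because $Q-w$ and $Q$ have the same leading part.
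\end{proof}

We conclude this section by showing that Theorem~\ref{thm:rogozin} has no real analogue.

\begin{proposition}\label{prop:real}
Let $Q(x)=(x_1+x_2+x_3+x_4)^2-\frac72|x|^2$ on $\RR^4$. If $X$ is uniform on $[0,2]^4$ and $U$ is uniform on $[-1,1]^4$, then
$$\lim_{\varepsilon\to0}\frac{\PP(|Q(X)|\le\varepsilon)}{\PP(|Q(U)|\le\varepsilon)}=2 .$$
\end{proposition}
\begin{proof}
Unless the coordinates of $x$ are all positive or all negative, we have $(\sum x_j)^2\le3|x|^2$, and so $Q(x)\le-\frac12|x|^2$. Put $V(\varepsilon)=|\{x\in[0,1]^4:|Q(x)|\le\varepsilon\}|$. The restriction of $Q$ to the unit sphere has $0$ as a regular value, and it attains this value in the open positive orthant. Integration in polar coordinates and dominated convergence show that $V(\varepsilon)=C\varepsilon+o(\varepsilon)$ with $0<C<\infty$. Therefore
$$\PP(|Q(X)|\le\varepsilon)=V(\varepsilon/4)\sim\frac{C\varepsilon}{4},\qquad \PP(|Q(U)|\le\varepsilon)=\frac{2V(\varepsilon)+O(\varepsilon^2)}{16}\sim\frac{C\varepsilon}{8}.\qedhere$$
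\end{proof}

\section{Random vectors}\label{sec:vectors}

Let $e\in\CC^n$ be a unit vector. For a function $f\ge0$ on $\CC^n$, let $\mathrm S_ef$ be obtained by replacing $\zeta\mapsto f(y+\zeta e)$, $\zeta\in\CC$, by its symmetric decreasing rearrangement, for every $y$ in the complex hyperplane $e^\perp$. For indicator functions this is the symmetrization used in \cite{SW}. The operator $\mathrm S_e$ preserves distribution functions, is a contraction in the supremum norm, and does not increase Lipschitz constants, see \cite{BS}. If $f$ is supported in a centered ball, then $\mathrm S_ef$ is supported in the same ball.

\begin{proof}[Proof of Theorem~\ref{thm:vectors}]
As before, we may take $\Phi=\one_{[-\infty,t)}$. Denote the left-hand side of \eqref{eq:main} by $J(f_1,\dots,f_N)$. For fixed $y_1,\dots,y_N\in e^\perp$, the function
$$(\zeta_1,\dots,\zeta_N)\mapsto u(y_1+\zeta_1e,\dots,y_N+\zeta_Ne)$$
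is psh or identically $-\infty$. It is circled, because the map that fixes $e^\perp$ and multiplies $e$ by a scalar of modulus one is unitary. By Theorem~\ref{thm:main} and Fubini's theorem,
\begin{equation}\label{eq:monotone}
J(f_1,\dots,f_N)\le J(\mathrm S_ef_1,\dots,\mathrm S_ef_N).
\end{equation}

Assume first that the $f_j$ are Lipschitz and compactly supported. Let $\mathcal F$ be the uniform closure of the set of all tuples obtained from $(f_1,\dots,f_N)$ by finitely many simultaneous symmetrizations. By the Arzel\`a--Ascoli theorem, $\mathcal F$ is compact, and it is invariant under every $\mathrm S_e$. Choose $(h_1,\dots,h_N)\in\mathcal F$ minimizing $\sum_j\int|z|^2h_j(z)\,dz$.

The second moment of a function strictly decreases under $\mathrm S_e$ unless the function is left unchanged. Hence $\mathrm S_eh_j=h_j$ for all $e$ and $j$. The unitary maps that fix a complex hyperplane generate the unitary group, so each $h_j$ is radial and non-increasing. It is also equimeasurable with $f_j$, and therefore $h_j=f_j^*$. Now \eqref{eq:monotone} and the continuity of $J$ on $\mathcal F$ prove the inequality.

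Approximating from above by Lipschitz functions, we obtain the inequality for indicator functions of compact sets. Inner regularity and the layer cake representation give the general case.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFY} E.~Abakumov, O.~Friedland, and Y.~Yomdin, \emph{Product-profile anti-concentration for block-structured multi-affine polynomials}, arXiv:2609.19473.

\bibitem{BM} E.~Bedford and S.~Ma'u, \emph{Complex Monge--Amp\`ere of a maximum}, Indiana Univ. Math. J. \textbf{57} (2008).

\bibitem{BT82} E.~Bedford and B.~A.~Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem{BT87} E.~Bedford and B.~A.~Taylor, \emph{Fine topology, \v{S}ilov boundary, and $(dd^c)^n$}, J. Funct. Anal. \textbf{72} (1987), 225--251.

\bibitem{BB} R.~J.~Berman and B.~Berndtsson, \emph{Symmetrization of plurisubharmonic and convex functions}, Indiana Univ. Math. J. \textbf{63} (2014), 345--365.

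\bibitem{Berndtsson} B.~Berndtsson, \emph{Prekopa's theorem and Kiselman's minimum principle for plurisubharmonic functions}, Math. Ann. \textbf{312} (1998), 785--792.

\bibitem{Blocki} Z.~B\l ocki, \emph{Equilibrium measure of a product subset of $\CC^n$}, Proc. Amer. Math. Soc. \textbf{128} (2000), 3595--3599.

\bibitem{BLL} H.~J.~Brascamp, E.~H.~Lieb, and J.~M.~Luttinger, \emph{A general rearrangement inequality for multiple integrals}, J. Funct. Anal. \textbf{17} (1974), 227--237.

\bibitem{BS} F.~Brock and A.~Yu.~Solynin, \emph{An approach to symmetrization via polarization}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1759--1796.

\bibitem{BR} V.~S.~Buyarov and E.~A.~Rakhmanov, \emph{Families of equilibrium measures in an external field on the real axis}, Sb. Math. \textbf{190} (1999), 791--802.

\bibitem{CW} A.~Carbery and J.~Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\RR^n$}, Math. Res. Lett. \textbf{8} (2001), 233--248.

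\bibitem{Christ} M.~Christ, \emph{Estimates for the $k$-plane transform}, Indiana Univ. Math. J. \textbf{33} (1984), 891--910.

\bibitem{Crane} E.~Crane, \emph{The areas of polynomial images and pre-images}, Bull. London Math. Soc. \textbf{36} (2004), 786--792.

\bibitem{GM} I.~Glazer and D.~Mikulincer, \emph{Anti-concentration of polynomials: dimension-free covariance bounds and decay of Fourier coefficients}, J. Funct. Anal. \textbf{283} (2022), arXiv:2108.04268.

\bibitem{GZ} V.~Guedj and A.~Zeriahi, \emph{Degenerate complex Monge--Amp\`ere equations}, European Mathematical Society, Z\"urich, 2017.

\bibitem{HM} H.~Hedenmalm and N.~Makarov, \emph{Coulomb gas ensembles and Laplacian growth}, Proc. London Math. Soc. \textbf{106} (2013), 859--907.

\bibitem{JP} M.~Jarnicki and P.~Pflug, \emph{Extension of holomorphic functions}, de Gruyter, Berlin, 2000.

\bibitem{JL} T.~Ju\v{s}kevi\v{c}ius and J.~D.~Lee, \emph{Small ball probabilities, maximum density and rearrangements}, arXiv:1503.09190.

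\bibitem{Kanter} M.~Kanter, \emph{Unimodality and dominance for symmetric random vectors}, Trans. Amer. Math. Soc. \textbf{229} (1977), 65--85.

\bibitem{Klimek} M.~Klimek, \emph{Pluripotential theory}, Oxford University Press, 1991.

\bibitem{LPP} G.~Livshyts, G.~Paouris, and P.~Pivovarov, \emph{On sharp bounds for marginal densities of product measures}, Israel J. Math. \textbf{216} (2016), 877--889.

\bibitem{MMX} M.~Madiman, J.~Melbourne, and P.~Xu, \emph{Rogozin's convolution inequality for locally compact groups}, arXiv:1705.00642.

\bibitem{NSV} F.~Nazarov, M.~Sodin, and A.~Volberg, \emph{The geometric Kannan--Lov\'asz--Simonovits lemma, dimension-free estimates for the distribution of the values of polynomials, and the distribution of the zeros of random analytic functions}, St. Petersburg Math. J. \textbf{14} (2003), 351--366.

\bibitem{Polya} G.~P\'olya, \emph{Beitrag zur Verallgemeinerung des Verzerrungssatzes auf mehrfach zusammenh\"angende Gebiete}, Sitzungsber. Preuss. Akad. Wiss. Berlin (1928).

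\bibitem{Ransford} T.~Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem{Rogers} C.~A.~Rogers, \emph{A single integral inequality}, J. London Math. Soc. \textbf{32} (1957), 102--108.

\bibitem{Rogozin} B.~A.~Rogozin, \emph{An estimate for the maximum of the convolution of bounded densities}, Theory Probab. Appl. \textbf{32} (1987), 48--56.

\bibitem{RV} M.~Rudelson and R.~Vershynin, \emph{Small ball probabilities for linear images of high-dimensional distributions}, Int. Math. Res. Not. (2015), 9594--9617.

\bibitem{SW} C.~Saroglou and T.~Wannerer, \emph{Complex and quaternionic analogues of Busemann's random simplex and intersection inequalities}, arXiv preprint, 2024.

\bibitem{Vesentini} E.~Vesentini, \emph{On the subharmonicity of the spectral radius}, Boll. Un. Mat. Ital. (4) \textbf{1} (1968), 427--429.

\end{thebibliography}

\end{document}
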